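\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title[Centrally free actions and the Razak-Jacelon algebra]{Centrally free actions of amenable groups and the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary separable C$^*$-algebra, and let $\W$ be the Razak-Jacelon algebra. We show that two centrally free actions of a countable amenable group on $A$ become cocycle conjugate on $A\otimes\W$ if they are pointwise approximately unitarily equivalent. This is a C$^*$-algebraic version of Ocneanu's theorem for McDuff factors. For a finite group, we show that $\alpha\otimes\id$ on $A\otimes\W$ has the Rohlin property if and only if it is centrally free. We do not assume nuclearity, exactness, simplicity or any condition on traces.
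\end{abstract}
\maketitle

\section{Introduction}

Ocneanu \cite{Oc} classified centrally free actions of countable amenable groups on McDuff factors. In the form proved by Masuda \cite{Ma}, the theorem says that two such actions $\alpha$ and $\beta$ are cocycle conjugate whenever every $\alpha_g\circ\beta_g^{-1}$ is approximately inner. Injectivity plays no role in this statement. It is needed only afterwards, to recognize central freeness and approximate innerness.

For C$^*$-algebras, $K$-theory obstructs such a theorem. One can remove the obstructions by tensoring with an algebra that is $KK$-equivalent to $\{0\}$. Izumi \cite{I} and Szab\'o \cite{Sz1} did this with the Cuntz algebra $\mathcal{O}_2$, for outer actions of finite and of amenable groups on simple nuclear C$^*$-algebras. Tensoring with $\mathcal{O}_2$ destroys all traces, whereas tensoring with the Razak-Jacelon algebra $\W$ of \cite{J} keeps them.

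Nawata \cite{N3} proved that $\alpha\otimes\id$ on $A\otimes\W$ has the Rohlin property when $\alpha$ is a strongly outer action of a finite group and $A$ is simple, separable, nuclear and monotracial. He extended the resulting uniqueness theorem to amenable groups in \cite{N4}. More recently, separable nuclear C$^*$-algebras tensored with $\W$ and the compact operators were classified by their trace cones in \cite{OA1}. Gardella \cite{Ga} obtained a stably finite counterpart of the Gabe-Szab\'o theorem \cite{GSz} for unital classifiable C$^*$-algebras.

All of these results depend on nuclearity. There are classification theorems for actions on general separable C$^*$-algebras, for instance for finite groups \cite{I}, \cite{N1}, \cite{GS} and for flows \cite{Sz4}, but they take the Rohlin property as a hypothesis.

In this paper we shall prove the analogue of Ocneanu's theorem for all separable C$^*$-algebras. Let $F(A)$ be Kirchberg's central sequence algebra. We call an action $\alpha$ of $G$ on $A$ \textit{centrally free} if, for each $g$ other than the identity, the elements $\alpha_g(x)-x$ with $x\in F(A)$ generate $F(A)$ as an ideal. This asks only that $\alpha_g$ move some central sequence in every non-zero quotient of $F(A)$. If $\alpha$ is centrally free, then so is $\alpha\otimes\id$ on $A\otimes\W$.

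\begin{mainthm} (Theorem \ref{thm:main} and Theorem \ref{thm:rohlin})\ \\
Let $\alpha$ and $\beta$ be actions of a countable amenable group $G$ on a separable C$^*$-algebra $A$.
\begin{enumerate}
\item Suppose that $\alpha\otimes\id$ and $\beta\otimes\id$ on $A\otimes\W$ are centrally free. Then they are cocycle conjugate via an approximately inner automorphism if and only if $\alpha_g\otimes\id$ is approximately unitarily equivalent to $\beta_g\otimes\id$ for every $g\in G$.
\item If $G$ is finite, then $\alpha\otimes\id$ has the Rohlin property if and only if it is centrally free.
\end{enumerate}
\end{mainthm}

It follows that central freeness is equivalent to Kirchberg-Phillips type absorption (Corollary \ref{cor:absorption}). The theorem contains the Rohlin theorem of \cite{N3} and the uniqueness theorem of \cite{N4}. It also applies to infinite tensor product actions on arbitrary simple unital separable C$^*$-algebras, exact or not (Remark \ref{rem:final}).

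The proof follows the pattern of \cite{N3}: we compare projections in fixed point algebras of $F(A\otimes\W)$ and apply Connes' $2\times2$ matrix trick \cite{C}. The comparison theory must be obtained differently, since property (SI) and the stable uniqueness theorem are not available for $A\otimes\W$, and quasitraces need not be linear.

We first use many commuting copies of the central sequences to build Clifford generators indexed by $G$. This is a form of the fermionic central limit theorem of Hudson \cite{Hu}, combined with the asymptotic commutativity of averages in tensor powers (see \cite{St}). The Clifford relations hold only off an exceptional set. A theorem of Kashin \cite{Ka} shows that this set is small in the equivariant Cuntz order, with bounds independent of dimension. Property (SI) is then needed only for the Bernoulli shift on a UHF algebra. Finally, $\W$ enters through the fact that $k$ and $k+1$ copies of $\id_{\W}$ are almost unitarily equivalent for large $k$. This lets us both identify and create invariant projections.

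Section \ref{sec:pre} contains the preliminaries. In Section \ref{sec:bernoulli} we construct an order zero map from the Bernoulli shift, and in Section \ref{sec:rohlin} we deduce a Rohlin type theorem. Section \ref{sec:comparison} treats comparison, and Section \ref{sec:cohomology} the vanishing of the first and second cohomology. The main results are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Actions and Cuntz comparison}
Throughout, $G$ is a countable discrete group with identity $\iota$, and $\omega$ is a free ultrafilter on $\mathbb{N}$. We write $B^{\sim}$ for the unitization of $B$, and $x\circ y=(xy+yx)/2$ for elements of a C$^*$-algebra. Approximate unitary equivalence is defined with unitaries of the multiplier algebra $M(B)$. Actions $\gamma$ and $\gamma'$ are \textit{cocycle conjugate via} an isomorphism $\theta$ if $\theta\circ\gamma_g\circ\theta^{-1}=\Ad(w_g)\circ\gamma'_g$ for multiplier unitaries $w_g$ with $w_{gh}=w_g\gamma'_g(w_h)$.

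Let $[a]$ denote the Cuntz class of a positive element. We use two standard facts (see \cite{Ro}). Let $a,b\in\D_+$ and $\varepsilon>0$. If $[a]\leq[b]$, then $x^*bx=(a-\varepsilon)_+$ for some $x\in\D$. If $n[a]\leq[b]$, then there are $x_1,\dots,x_n\in\overline{b\D}$ with $x_i^*x_j=\delta_{ij}(a-\varepsilon)_+$.

\begin{Def}
A positive contraction $c$ in a unital C$^*$-algebra $\D$ is \textit{large} in $\D$ if $n[1-c]\leq[(c-\lambda)_+]$ in $\mathrm{Cu}(\D)$ for all $n\in\mathbb{N}$ and $\lambda\in(0,1)$.
\end{Def}

A completely positive contractive (c.p.c.) order zero map $T$ on a unital C$^*$-algebra $\E$ satisfies $T(x)T(y)=T(1)T(xy)$, and it comes from a homomorphism on $C_0((0,1])\otimes\E$; see \cite{WZ}.

\subsection{Razak-Jacelon algebra}
We use the following facts from \cite{Ra}, \cite{J}, \cite{KK} and \cite{R1}. The algebra $\W$ is simple, separable, nuclear and stably projectionless, and it absorbs the universal UHF algebra $\mathcal{Q}$. Two non-zero homomorphisms $\W\to\W\otimes K(\ell^2)$ that pull back the trace to the same trace are approximately unitarily equivalent. In particular, all automorphisms of $\W$ are approximately inner. There is a flow $\theta$ on $\W\otimes K(\ell^2)$ such that $\theta_t$ scales the trace by $e^t$.

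In the cor\-ol\-lar\-ies only, we also use that $C\otimes\W\cong\W$ when $C$ is simple, separable and nuclear with a unique tracial state and no unbounded traces (\cite{EGLN}, \cite{CE}).

Index the matrix units of $M_{k+1}$ by $0,\dots,k$, and let $w\in\W$ act diagonally on matrices.

\begin{lem}\label{lem:scaling}
There are integers $k_m\geq1$ and contractions $\nu_m\in M_{k_m+1}(\W)$ such that, with $q_m=1-e_{00}$, we have $q_m\nu_m=\nu_m$ and
$$
\|[\nu_m,w]\|\to0,\quad \|(\nu_m^*\nu_m-1)w\|\to0,\quad \|(\nu_m\nu_m^*-q_m)w\|\to0\qquad(w\in\W).
$$
\end{lem}
\begin{proof}
Regard $\W$ as a corner of $\W\otimes K(\ell^2)$, and put $q=1-e_{00}\in M_{k+1}$. For $t=\log(1+1/k)$, the homomorphisms $w\mapsto w\otimes1_{k+1}$ and $w\mapsto\theta_t(w)\otimes q$ induce the same trace. Also $\theta_t(w)\to w$ as $k\to\infty$. Hence, given a finite subset of $\W$, there are $k$ and a unitary $u$ such that $u(w\otimes1)u^*$ is as close as we wish to $w\otimes q$ on that subset.

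Apply this to a given finite set together with a positive contraction $h\in\W$ that is an approximate unit for it. Then $\nu=(h\otimes q)u(h\otimes1)$ lies in $M_{k+1}(\W)$ and is close to both $u(h^2\otimes1)$ and $(h^2\otimes q)u$. The three estimates follow on the given set.
\end{proof}

The next proof is Robert's factorization into nilpotents \cite{R2}.

\begin{lem}\label{lem:invertible}
Let $B=A\otimes\W$. For $x\in B$ and $\varepsilon>0$, there is a unitary $u\in B^{\sim}$ with $\|x-u|x|\|<\varepsilon$.
\end{lem}
\begin{proof}
It is enough to approximate $x$ by invertible elements of $B^\sim$. Since $\W\cong\W\otimes\mathcal{Q}$, we may replace $x$ by $x\otimes1\in B\otimes M_N$, where $N$ may be chosen later. By approximation, we may assume that $(a\otimes d)x=x=x(a\otimes d)$ for positive contractions $a\in A$ and $d\in\W$, where $d$ is in the Pedersen ideal and $dd'=0$ for some non-zero $d'\in\W_+$. Here we use that $\W$ is projectionless.

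By simplicity, $d=\sum_{i=1}^Ny_i^*y_i$ with $y_i\in\overline{d'\W}$. Put
$$
b=a\otimes\Big(\sum_{j<N}d\otimes e_{j+1,j}+\sum_{i\leq N}y_i\otimes e_{iN}\Big).
$$
We have $dy_i=0$, $y_iy_j=0$ and $(1\otimes y_i^*)x=0$. Hence $x\otimes1=((x\otimes1)b^*)b$, and both factors are nilpotent. Nilpotent elements are limits of invertible elements.
\end{proof}

\subsection{Central sequence algebras}
For separable $B$, let $B^\omega$ be the norm ultrapower, and let
$$F(B)=(B^\omega\cap B')/\{x\in B^\omega\cap B'\mid xB=0\}$$
be the unital C$^*$-algebra of \cite{Ki}. Elements of $(B^\sim)^\omega\cap B'$ also define elements of $F(B)$. Inner automorphisms of $B$ act trivially on $F(B)$, so central freeness is invariant under cocycle conjugacy. There is a natural unital homomorphism $F(A)\to F(A\otimes C)$ for every separable $C$. Hence a tensor product action is centrally free if one of its factors is.

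From now on we fix a separable C$^*$-algebra $A\neq0$ and an action $\alpha$ of $G$ on $A$, and put
$$B=A\otimes\W,\qquad\gamma=\alpha\otimes\id,\qquad F=F(B).$$
The algebra $F^\gamma$ contains unital copies of all matrix algebras, coming from $F(\W)$. By Lemma \ref{lem:invertible}, every unitary of $F$ lifts to a unitary in $(B^\sim)^\omega\cap B'$. The same lemma shows that approximate unitary equivalences of automorphisms of $B$ can be implemented by unitaries of $B^\sim$.

A \textit{perturbation} of $\gamma$ is a family of automorphisms $\kappa_g=\Ad(v_g)\circ\gamma_g$ of $F$, where the $v_g$ are unitaries in $(B^\sim)^\omega$ such that $v_\iota=1$ and
\begin{equation}\label{eq:perturbation}
v_g\gamma_g(b)v_g^*=(\beta_g\otimes\id)(b)\qquad(b\in B)
\end{equation}
for some action $\beta$ on $A$. For example, $\kappa=\gamma$ is a perturbation. In general $\kappa$ is only a cocycle action. We write $F^\kappa$ for the elements fixed by every $\kappa_g$.

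Let $\widetilde F$ be the C$^*$-algebra of bounded sequences $(x_m)$ in $F\otimes\W^\sim$ such that $\lim_\omega\|[x_m,1\otimes w]\|=0$ for all $w\in\W$, modulo those with $\lim_\omega\|x_m(1\otimes w)\|=0$ for all $w\in\W$. Then $F\subset F^\omega\subset\widetilde F$, and $\kappa_g$ acts on these algebras.

\begin{lem}\label{lem:reindex}
Let $\kappa$ be a perturbation of $\gamma$.\\
(i) Let $D\subset F$ be a separable unital $\gamma$-invariant C$^*$-subalgebra, and let $E\subset F$ be separable. There is a unital homomorphism $\pi:D\to F\cap E'$ with $\kappa_g\circ\pi=\pi\circ\gamma_g$ for all $g$.\\
(ii) Let $N\subset\widetilde F$ be a separable unital C$^*$-subalgebra invariant under all $\kappa_g$. There is a homomorphism $N\to F$ that commutes with all $\kappa_g$ and is the identity on $N\cap F$.
\end{lem}
\begin{proof}
(i) This is the usual reindexing argument. Fix representatives $(x_k)_k$ for a countable dense $\gamma$-invariant $*$-subring of $D$, and a dense sequence in $B$. For each $n$ choose $k(n)$ with two properties. First, the first $n$ algebraic relations, including those involving $\gamma$, hold at the index $k(n)$ within $1/n$ after multiplication by the first $n$ elements of $B$. Second, the first $n$ elements $x_{k(n)}$ commute within $1/n$ with those elements of $B$, and with the $n$-th terms of the first $n$ representatives of the $v_g$ and of a dense sequence in $E$. Put $\pi(x)=[(x_{k(n)})_n]$.

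(ii) Multiplication gives a homomorphism $(F\otimes\W)\otimes_{\max}A=F\otimes_{\max}B\to B^\omega$, which we write as $x\otimes a\mapsto x\cdot a$. By (\ref{eq:perturbation}),
$$v_g\gamma_g(x\cdot a)v_g^*=(\kappa_g\otimes\id)(x)\cdot\beta_g(a).$$
Let $x=[(x_m)]$ range over a countable dense invariant $*$-subalgebra of $N$ over $\mathbb{Q}[i]$ whose intersection with $F$ is dense in $N\cap F$. Choose representatives with $\|x_m\|\leq\|x\|$.

We look for $y_x\in B^\omega\cap B'$ with $\|y_x\|\leq\|x\|$ such that, after multiplication by any $b\in B$, the map $x\mapsto y_x$ preserves the algebraic operations and the $\kappa_g$, and fixes the elements of $F$. These are countably many conditions. Finitely many of them hold within $\varepsilon$ for $y_x=(x_m(1\otimes h))\cdot a$, if we first choose a suitable $m$ and then choose $h$ and $a$ far out in approximate units of $\W$ and $A$. Kirchberg's $\varepsilon$-test \cite[Lemma A.1]{Ki} gives an exact solution.
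\end{proof}

Both parts extend entrywise to matrices. We shall often use (ii) to move countably many relations, such as Cuntz inequalities, from $\widetilde F$ to $F$.

\begin{Def}\label{def:twisted}
A \textit{twisted system} consists of the following data: a perturbation $\kappa$; a positive contraction $d\in F^\kappa$; and contractions $u_g\in M_r(F)$ commuting with $d$, such that $\Gamma_g=\Ad(u_g)\circ\kappa_g$ defines an action of $G$ on the hereditary subalgebra
$$C=\{x\in M_r(F)\mid dx=x=xd\}.$$
\end{Def}

\begin{rem}\label{rem:division}
An element of $F^\kappa$ that commutes with $d$ and with the $u_g$ is a multiplier of $C^\Gamma$. Let $\D$ be $C^\Gamma$, or $F^\kappa\cap E'$ with $E$ separable. By Lemma \ref{lem:reindex}(i), there is a unital copy of $M_N$ among the multipliers of $\D$ that commutes with any given separable subset. Multiplying by a minimal projection of this copy, we see that $N[a]\leq N[b]$ implies $[a]\leq[b]$ in $\mathrm{Cu}(\D)$. In the same way, Murray-von Neumann classes of projections over $\D$ are uniquely divisible. So we may use rational coefficients for them.
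\end{rem}

\section{Order zero maps from the Bernoulli shift}\label{sec:bernoulli}

Let $\sigma$ be the shift action of $G$ on $U=\bigotimes_{G\times\mathbb{N}}M_2$. In this section we assume that $\gamma$ is centrally free. Amenability is not needed here.

\begin{lem}\label{lem:white}
For a finite set $K\subset G$ and $\eta>0$, there are self-adjoint $a_1,\dots,a_N\in F$ with $\|a_j\|\leq\sqrt2$ such that
$$
\Big\|\frac1N\sum_{j}\gamma_y(a_j)\circ\gamma_{y'}(a_j)-\delta_{y,y'}\Big\|\leq\eta\qquad(y,y'\in K).
$$
\end{lem}
\begin{proof}
Fix $g\neq\iota$. Since
$$(\gamma_g(x)-x)x'=(\gamma_g(xx')-xx')-\gamma_g(x)(\gamma_g(x')-x'),$$
the left ideal generated by the elements $\gamma_g(x)-x$ is two-sided. Hence it contains $1$. As $F$ is spanned by unitaries, there is a finite family of unitaries $w$ such that $\sum_w|\gamma_g(w)-w|^2$ is invertible. We may assume that the family is closed under adjoints.

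The average $k$ of the elements $w^*\gamma_g(w)$ is a contraction with $\mathrm{Re}\,k\leq1-\delta$ for some $\delta>0$. Double the size of the family by adding copies of $1$. The average becomes $(1+k)/2$, which has norm at most $(1-\delta/2)^{1/2}<1$.

By Lemma \ref{lem:reindex}(i), take many mutually commuting equivariant copies of such a family for each $g\in K^{-1}K\setminus\{\iota\}$. Form all products with one factor from each copy. For this new family, the average $k_h$ of $w^*\gamma_h(w)$ is the product of the corresponding averages. So we can arrange that $\|k_h\|\leq\eta$ for all $h\in K^{-1}K\setminus\{\iota\}$. The new family is again closed under adjoints.

Let the $a_j$ be the elements $(\zeta w+\bar\zeta w^*)/\sqrt2$ with $\zeta\in\{1,i\}$. Averaging over $\zeta$ removes the terms containing $\zeta^{\pm2}$. Thus the average of $\gamma_y(a_j)\gamma_{y'}(a_j)$ is $\gamma_y(k_{y^{-1}y'})$, and $k_\iota=1$.
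\end{proof}

\begin{lem}\label{lem:fields}
Let $D\subset F$ be a separable unital $\gamma$-invariant C$^*$-subalgebra, and let $J$ be a finite set. There are equivariant unital completely positive maps $\mu_j:D\to F$ and equivariant real linear maps $\psi_j:D_{\mathrm{sa}}\to F_{\mathrm{sa}}$, for $j\in J$, with the following properties. Every $\mu_j(x)$ commutes with the ranges of all $\mu_{j'}$ and $\psi_{j'}$, and
$$\psi_j(x)\circ\psi_{j'}(x')=\delta_{jj'}\,\mu_j(x\circ x').$$
\end{lem}
\begin{proof}
For $m\in\mathbb{N}$, choose unital equivariant homomorphisms $\pi_{j,k}:D\to F$ with commuting ranges, where $j\in J$ and $k\leq m$. Choose mutually anticommuting self-adjoint unitaries $b_{j,k}\in F^\gamma$ commuting with these ranges. Put
$$
\mu_j^{(m)}(x)=\frac1m\sum_{k}\pi_{j,k}(x),\qquad\psi_j^{(m)}(x)=\frac1{\sqrt m}\sum_{k}\pi_{j,k}(x)b_{j,k}.
$$
The anticommutation relation holds exactly, and it gives $\|\psi_j^{(m)}(x)\|\leq\|x\|$. For self-adjoint $x,x'$, the commutators of $\mu_j^{(m)}(x)$ with $\mu_j^{(m)}(x')$ and with $\psi_j^{(m)}(x')$ have norm at most $2\|x\|\|x'\|/m$. The commutators for different $j$ vanish. Pass to $F^\omega$ and apply Lemma \ref{lem:reindex}(ii).
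\end{proof}

Kashin's theorem \cite{Ka} states that for each $\delta\in(0,1)$ there is $a\in(0,1]$ with the following property. For every finite set $\Omega$ there is a subspace $L\subset\mathbb{R}^\Omega$ of codimension at most $\delta|\Omega|$ such that $\|y\|_1\geq a|\Omega|^{1/2}\|y\|_2$ for all $y\in L$.

\begin{lem}\label{lem:kashin}
For each $n$ there are $\delta_n,C_n>0$ such that the following holds for every finite set $\Omega$. There are $R_1,\dots,R_n\in M_\Omega(\mathbb{C})$ of norm at most $C_n$ such that
$$
\Big\|\Big(\sum_iR_ix_i\Big)\Big|_{\Omega\setminus\Lambda}\Big\|_2^2\geq\sum_i\|x_i\|_2^2
$$
whenever $|\Lambda|\leq\delta_n|\Omega|$ and $x_1,\dots,x_n\in\mathbb{C}^\Omega$ are supported in $\Lambda$.
\end{lem}
\begin{proof}
We shall find real matrices, so it suffices to consider real vectors. Take $a$ and $L$ for $\delta=1/(n+1)$, and put $\delta_n=a^2/4$. For $y\in L$ we have
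$$\|y\|_1\leq|\Lambda|^{1/2}\|y\|_2+|\Omega|^{1/2}\|y|_{\Omega\setminus\Lambda}\|_2,$$
and hence $\|y|_{\Omega\setminus\Lambda}\|_2\geq(a/2)\|y\|_2$. If $x$ is supported in $\Lambda$, it follows that
$$\|x-y\|_2\geq(a/2)(\|x\|_2-\|x-y\|_2)\qquad(y\in L).$$
Thus $\|Px\|_2\geq(a/3)\|x\|_2$, where $P$ is the projection onto $L^\perp$. Since $\dim L\geq n\dim L^\perp$, there are isometries $J_1,\dots,J_n:L^\perp\to L$ with orthogonal ranges. Put $R_i=6a^{-2}J_iP$.
\end{proof}

\begin{pro}\label{pro:bernoulli}
There is an equivariant c.p.c. order zero map $\varphi:(U,\sigma)\to(F,\gamma)$ such that $\varphi(1)$ is large in $F^\gamma$.
\end{pro}
\begin{proof}
Fix a finite symmetric set $K\subset G$, a finite set $I\subset\mathbb{N}$ and $\varepsilon>0$. Choose a finitely supported $t:G\to[0,1]$ with $t(\iota)=1$ and $|t(gy)-t(y)|\leq\varepsilon$ for $g\in K$ and $y\in G$. A function of the word length with respect to $K$ will do. Choose $\eta>0$ and $M\in\mathbb{N}$ such that $\rho=|I||K|^2(\eta^2+4/M)$ satisfies $2\rho\,|\mathrm{supp}\,t|\leq\varepsilon^2$.

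Take $a_1,\dots,a_N$ from Lemma \ref{lem:white}. Apply Lemma \ref{lem:fields} to an algebra $D$ containing them, with $J=I\times\{1,\dots,M\}$. The ranges of the $\mu_j$ generate a $\gamma$-invariant commutative algebra $C(X)$. Put $\Omega=\{1,\dots,N\}^M$. Choose a unital copy of $M_\Omega(\mathbb{C})$ in $F^\gamma$ that commutes with the ranges of all $\mu_j$ and $\psi_j$, and denote its diagonal matrix units by $e_\xi$. For $i\in I$ and $y\in G$, define
$$
s_i(y)=\frac1{\sqrt M}\sum_{\xi\in\Omega}e_\xi\sum_{l=1}^M\psi_{i,l}(\gamma_y(a_{\xi_l})).
$$
Then $\gamma_g(s_i(y))=s_i(gy)$, and $s_i(y)$ commutes with $C(X\times\Omega)$. Also $s_i(y)\circ s_{i'}(y')=\delta_{ii'}\Theta_i(y,y')$, where
$$
\Theta_i(y,y')=\sum_{\xi}e_\xi\,\frac1M\sum_{l}\mu_{i,l}\big(\gamma_y(a_{\xi_l})\circ\gamma_{y'}(a_{\xi_l})\big)\in C(X\times\Omega).
$$
In particular, $\|s_i(y)\|\leq\sqrt2$.

Fix $x\in X$ and let $\xi$ be uniformly distributed in $\Omega$. Each $\mu_{i,l}(\cdot)(x)$ is a state on $D$. Hence, for $y,y'\in K$, the number $\Theta_i(y,y')(x,\xi)$ is an average of $M$ independent variables of modulus at most $2$, whose means are within $\eta$ of $\delta_{y,y'}$. Therefore
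$$\Delta=\sum_{i\in I}\sum_{y,y'\in K}(\Theta_i(y,y')-\delta_{y,y'})^2$$
has mean at most $\rho$ over $\xi$, for every $x\in X$. The same is true of its translates under $\gamma$.

Let $h\in C(X\times\Omega)$ take values in $[0,1]$, with $h=1$ where $\Delta\geq\varepsilon$ and $h=0$ where $\Delta\leq\varepsilon/2$. Put
$$e=\max_{y\in G}t(y)\gamma_y(h),\qquad c=1-e.$$
For $g,y,y'\in K$ and $i\in I$, we have
$$\|\gamma_g(c)-c\|\leq\varepsilon,\qquad\|c(\Theta_i(y,y')-\delta_{y,y'})\|\leq\varepsilon^{1/2}.$$
By Markov's inequality, the set $\Lambda_x=\{\xi\mid e(x,\xi)\neq0\}$ has at most $\varepsilon|\Omega|$ elements for every $x\in X$.

For each $n$ with $\varepsilon\leq\delta_n$, take $R_1,\dots,R_n$ from Lemma \ref{lem:kashin}, and put $r_i=R_ie^{1/2}\in C(X)\otimes M_\Omega(\mathbb{C})$. Then $\|r_i\|\leq C_n$ and $\|\gamma_g(r_i)-r_i\|\leq C_n\varepsilon^{1/2}$ for $g\in K$. Since $c(x,\xi)=1$ for $\xi\notin\Lambda_x$, evaluation at each $x$ gives
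\begin{equation}\label{eq:large}
\big(r_i^*(c-\lambda)_+r_j\big)_{i,j=1}^n\geq(1-\lambda)\,1_n\otimes(1-c)\qquad(0<\lambda<1).
\end{equation}

Now let $K$ increase to $G$, $I$ increase to $\mathbb{N}$ and $\varepsilon$ tend to $0$ along a sequence, and apply Lemma \ref{lem:reindex}(ii). The bounds $C_n$ do not depend on these data. We obtain a positive contraction $c_0\in F^\gamma$, which is large in $F^\gamma$ by (\ref{eq:large}). We also obtain self-adjoint elements $s_i(y)$ that commute with $c_0$ and satisfy
$$\gamma_g(s_i(y))=s_i(gy),\qquad c_0\big(s_i(y)\circ s_{i'}(y')-\delta_{ii'}\delta_{y,y'}\big)=0.$$

Let $N_0$ be the C$^*$-algebra generated by $1$, $c_0$ and the $s_i(y)$. As multipliers of the ideal $\overline{c_0N_0}$, the $s_i(y)$ are anticommuting self-adjoint unitaries. For $(y,l)\in G\times\mathbb{N}$, the products $s_{3l}(y)s_{3l+1}(y)$ and $s_{3l+1}(y)s_{3l+2}(y)$ generate a copy of $M_2$, and these copies commute. This gives a unital equivariant homomorphism $\pi:U\to M(\overline{c_0N_0})$. Put $\varphi=c_0\pi$.
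\end{proof}

\section{Rohlin type theorem}\label{sec:rohlin}

In this section $G$ is amenable. Let $\tau$ be the trace of $U$. We use equivariant property (SI) for $(U,\sigma)$, due to Sato \cite{Sa} and Szab\'o \cite{Sz2} after Matui and Sato \cite{MS}. It says that if $e,f\in F(U)^\sigma$ are positive contractions with $\tau_\omega(e)=0$ and $\inf_k\tau_\omega(f^k)>0$, then there is $s\in F(U)^\sigma$ with $s^*s=e$ and $fs=s$.

\begin{lem}\label{lem:towers}
For each $m$ there are mutually orthogonal positive contractions $(f_{y,m})_{y\in G}$ in the diagonal of $U$, only finitely many of them non-zero, such that
$$\lim_{m\to\infty}\sup_y\|\sigma_g(f_{y,m})-f_{gy,m}\|=0\qquad(g\in G)$$
and $c_1=(\sum_yf_{y,m})_m$ is large in $(U^\omega)^\sigma$.
\end{lem}
\begin{proof}
We regard the diagonal of $U$ as the algebra of continuous functions on $\{0,1\}^{G\times\mathbb{N}}$, with the probability measure $\tau$. Let finite symmetric sets $S_m$ increase to $G$. By amenability, there are a finite set $K$ and a function $t:G\to[0,1]$ supported in $K$ with the following properties: $|t(gy)-t(y)|\leq m^{-3}$ for $g\in S_m$, and $t=1$ on a proportion at least $1-1/m$ of $K$. For example, truncate the distance to the complement of a F{\o}lner set.

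Let $\ell_y\in[0,1]$ be the number whose binary digits are the coordinates $(y,l)$ with $l>2m$. The $\ell_y$ are independent and uniformly distributed. Put
$$
b_y=t(y)(m^2-m|K|\ell_y)_+,\qquad f_{y,m}=\min\Big\{1,\Big(b_y-\max_{y'\neq y}b_{y'}\Big)_+\Big\},
$$
where an empty maximum is $0$. These functions are mutually orthogonal. For $g\in S_m$ we have $\|\sigma_g(b_y)-b_{gy}\|\leq1/m$, and so $\|\sigma_g(f_{y,m})-f_{gy,m}\|\leq2/m$.

Let $y$ be the point of $K$ at which $\ell_y$ is smallest. Then $f_{y,m}=1$ provided that $t(y)=1$, that $m|K|\ell_y\leq m^2-1$, and that all other values on $K$ exceed $\ell_y$ by at least $1/(m|K|)$. These three conditions fail with probability at most $1/m$, $e^{-(m-1)}$ and $1/m$, respectively. Thus $c_1\in F(U)^\sigma$ and $\tau_\omega(1-c_1)=0$.

Using the coordinates $(y,l)$ with $m<l\leq2m$, choose mutually orthogonal diagonal projections $p_{y,i,m}$ of trace $2^{-i}$, for $i\leq m$, such that $\sigma_g(p_{y,i,m})=p_{gy,i,m}$. The elements $c^{(i)}=(\sum_yf_{y,m}p_{y,i,m})_m$ of $F(U)^\sigma$ are mutually orthogonal and dominated by $c_1$, and $\tau_\omega((c^{(i)})^k)=2^{-i}$ for all $k$. Property (SI) gives $s_i\in F(U)^\sigma$ with $s_i^*s_i=1-c_1$ and $c^{(i)}s_i=s_i$. The $s_i$ have orthogonal ranges and satisfy $c_1s_i=s_i$. Hence $c_1$ is large.
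\end{proof}

For a perturbation $\kappa$, define automorphisms of $\ell^\infty(G,F)$ by
$$(\hat\kappa_gX)(y)=\kappa_g(X(g^{-1}y)).$$
The following theorem replaces the Rohlin lemma of \cite{Oc}.

\begin{thm}\label{thm:towers}
Assume that $\gamma$ is centrally free, and let $\kappa$ be a perturbation. Let $\E\subset\ell^\infty(G,F)$ be a separable unital C$^*$-subalgebra invariant under all $\hat\kappa_g$, and let $E\subset F$ be the algebra of constant functions in $\E$. Then there is a c.p.c. order zero map $T:\E\to F$ such that:\\
(i) $\kappa_g\circ T=T\circ\hat\kappa_g$ for $g\in G$;\\
(ii) $T(aXb)=aT(X)b$ for $a,b\in E$ and $X\in\E$;\\
(iii) $T(1)$ is large in $F^\kappa\cap E'$.
\end{thm}
\begin{proof}
Let $E_1\subset F$ be the separable algebra generated by all values of the functions in $\E$. By Proposition \ref{pro:bernoulli} and Lemma \ref{lem:reindex}(i), there is a c.p.c. order zero map $\varphi:U\to F\cap E_1'$ such that $\kappa_g\circ\varphi=\varphi\circ\sigma_g$ and $c_0=\varphi(1)$ is large in $F^\kappa\cap E_1'$. Define
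$$T_0(X)=\Big(\sum_yX(y)\varphi(f_{y,m})\Big)_m\in F^\omega.$$
This is a c.p.c. order zero map satisfying (ii).

At each point of the spectrum of the diagonal of $U$, at most two of the functions $\sigma_g(f_{y,m})-f_{gy,m}$ are non-zero. Hence $\sum_y\kappa_g(X(y))\otimes(\sigma_g(f_{y,m})-f_{gy,m})$ tends to $0$ in $E_1\otimes U$. This gives (i).

Put $\D=(F^\omega)^\kappa\cap E_1'$. The map $\varphi$ induces a homomorphism $C_0((0,1])\otimes(U^\omega)^\sigma\to\D$. We write the image of $f\otimes x$ as $f(c_0)\otimes x$, so that $c=T_0(1)=c_0\otimes c_1$. Fix $\lambda\in(0,1)$, and consider the class
$$b=[(c_0-\lambda)_+\otimes(c_1-\lambda)_+]\leq[(c-\lambda^2)_+]$$
in $\mathrm{Cu}(\D)$. Since $c_1$ is large, we have $[1]\leq2[(c_1-\lambda)_+]$, and so $[(c_0-\lambda)_+]\leq2b$. Comparing zero sets in the commutative algebra generated by $c_0$ and $c_1$, we get
$$n[1-c]\leq n[1-c_0]+n[(c_0-\lambda)_+\otimes(1-c_1)]\leq2b+b\qquad(n\in\mathbb{N}).$$
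Apply Lemma \ref{lem:reindex}(ii) to an algebra containing $E_1$, $T_0(\E)$ and witnesses for these inequalities with $\lambda$ rational. We obtain $T$ with (i) and (ii) such that $n[1-T(1)]\leq3[(T(1)-\lambda^2)_+]$ for all $n$ and $\lambda$. Remark \ref{rem:division} gives (iii).
\end{proof}

\section{Comparison of projections}\label{sec:comparison}

\begin{pro}\label{pro:transfer}
Assume that $G$ is amenable and $\gamma$ is centrally free. Let $(C,\Gamma)$ be a twisted system, and let $a,b\in C^\Gamma$ be positive. If $m[a]\leq[b]$ in $\mathrm{Cu}(C)$, then $mn[a]\leq(n+1)[b]$ in $\mathrm{Cu}(C^\Gamma)$ for all $n$.
\end{pro}
\begin{proof}
Passing to $M_m(C)$, we may assume that $m=1$. Let $\varepsilon>0$ and $a'=(a-\varepsilon)_+$. Choose $x\in C$ with $x^*bx=a'$, and put $X(y)=\Gamma_y(x)$. Then
$$X^*bX=a',\qquad u_g\hat\kappa_g(X)u_g^*=X,\qquad dX=X=Xd.$$
Apply Theorem \ref{thm:towers} to an algebra containing the entries of $X$ and of the constants $a,b,d,u_g$. Put $c=T(1)$. Then $T(X)\in C^\Gamma$ and $T(X)^*bT(X)=a'c^2$, so $[a'c]\leq[b]$ in $\mathrm{Cu}(C^\Gamma)$.

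The elements of $F^\kappa\cap E'$ are multipliers of $C^\Gamma$ that commute with $a'$. Since $c$ is large, $n[a'(1-c)]\leq[a'c]$. Therefore
$$n[a']\leq n[a'c]+n[a'(1-c)]\leq(n+1)[b].$$
As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

The next proposition extends the comparison theorem \cite[Corollary 5.5]{N3}. It needs neither amenability nor central freeness. Taking $G$ trivial, it applies in particular to $\D=M_r(F)$.

\begin{pro}\label{pro:equivalence}
Let $(C,\Gamma)$ be a twisted system with $d=1$, and put $\D=C^\Gamma$. Let $p,q\in\D$ be projections such that $n[p]\leq(n+1)[q]$ and $n[q]\leq(n+1)[p]$ for all $n$. Then $p$ and $q$ are Murray-von Neumann equivalent in $\D$.
\end{pro}
\begin{proof}
In this proof, brackets denote Murray-von Neumann classes. Take $k_m$, $q_m$ and $\nu_m$ from Lemma \ref{lem:scaling}. We first show the following claim.

\textit{Let $z_m\in M_2(\D)$ be projections with $k_m[z_m]\leq[p]$, and put $z=(z_m)_m$. Then $p\oplus z$ is equivalent to $p$ by a $\Gamma$-invariant partial isometry over $\widetilde F$.}

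Indeed, there is a homomorphism $\pi_m:M_{k_m+1}\to M_3(\D)$ with $\pi_m(e_{00})=0\oplus z_m$ and $\pi_m(q_m)\leq p\oplus0$. Put
$$V_m=(p\oplus0-\pi_m(q_m))\otimes1+(\pi_m\otimes\id)(\nu_m)\in M_3(\D)\otimes\W^\sim.$$
By Lemma \ref{lem:scaling}, the sequence $(V_m)$ defines a $\Gamma$-invariant matrix $V$ over $\widetilde F$ with $V^*V=p\oplus z$ and $VV^*=p\oplus0$.

Now put $n=6k_m$. By Remark \ref{rem:division}, there are projections $z_m,z_m'\in M_2(\D)$ such that
$$[z_m']=\tfrac1n[q],\qquad[p]+[z_m]=[q]+[z_m'].$$
Then $[p]+[z_m]\leq(1+1/n)^2[p]\leq[p]+\frac3n[p]$. By induction,
$$[p]+j[z_m]\leq[p]+\tfrac{3j}n[p]\qquad(j\in\mathbb{N}).$$
Taking $j=2k_m$ and dividing by $2$ gives $k_m[z_m]\leq[p]$. Also $k_m[z_m']\leq[q]$.

Applying the claim to $p$ and to $q$, we get $\Gamma$-invariant equivalences $p\sim p\oplus z\sim q\oplus z'\sim q$ over $\widetilde F$. Lemma \ref{lem:reindex}(ii), applied to an algebra that also contains the entries of $p$, $q$ and the $u_g$, moves the resulting partial isometry into $\D$.
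\end{proof}

\section{Cohomology vanishing}\label{sec:cohomology}

In this section $G$ is amenable and $\gamma$ is centrally free. The first proof is Connes' $2\times2$ matrix trick, used as in \cite[Lemma 6.2]{N3}.

\begin{thm}\label{thm:H1}
If $(u_g)$ is a $\gamma$-cocycle in $F$, then there is a unitary $v\in F$ with $u_g=v\gamma_g(v^*)$ for all $g$.
\end{thm}
\begin{proof}
Consider the twisted system $\Gamma_g=\Ad(\mathrm{diag}(1,u_g))\circ\gamma_g$ on $M_2(F)$. The invariant projections $e_{11}$ and $e_{22}$ are equivalent in $M_2(F)$. By Propositions \ref{pro:transfer} and \ref{pro:equivalence}, they are equivalent in $M_2(F)^\Gamma$. A partial isometry from $e_{11}$ to $e_{22}$ has the form $v\otimes e_{21}$ with $v$ unitary. Its invariance means that $u_g\gamma_g(v)=v$.
\end{proof}

For the second cohomology, Theorem \ref{thm:towers} gives a solution only on the support of $T(1)$. We use $\W$ to find an invariant projection inside this support that is equivalent to $1$.

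\begin{thm}\label{thm:H2}
Let $\beta$ be an action on $A$ such that $\beta_g\otimes\id$ is approximately unitarily equivalent to $\gamma_g$ for every $g$. Then there are unitaries $v_g\in(B^\sim)^\omega$ with $v_\iota=1$ that satisfy (\ref{eq:perturbation}) and
$$b\,v_g\gamma_g(v_h)=b\,v_{gh}\qquad(b\in B,\ g,h\in G).$$
\end{thm}
\begin{proof}
Choose unitaries $v_g$ satisfying (\ref{eq:perturbation}) with $v_\iota=1$, and let $\kappa$ be the corresponding perturbation. The elements $z(g,h)=v_g\gamma_g(v_h)v_{gh}^*$ commute with $B$, so they define unitaries in $F$. We have $\kappa_g\circ\kappa_h=\Ad(z(g,h))\circ\kappa_{gh}$ and
$$z(g,h)z(gh,y)=\kappa_g(z(h,y))z(g,hy).$$
It suffices to find unitaries $\tilde u_g\in F$ with
\begin{equation}\label{eq:coboundary}
\tilde u_\iota=1,\qquad\tilde u_g\kappa_g(\tilde u_h)z(g,h)=\tilde u_{gh}.
\end{equation}
Indeed, we can then lift $\tilde u_g$ to a unitary in $(B^\sim)^\omega\cap B'$ and replace $v_g$ by $\tilde u_gv_g$.

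\textit{Step 1. A twisted system.}
Define $w_g\in\ell^\infty(G,F)$ by $w_g(y)=z(g,g^{-1}y)^*$. The cocycle identity gives $w_g\hat\kappa_g(w_h)z(g,h)=w_{gh}$. Apply Theorem \ref{thm:towers} to an algebra containing the $w_g$ and the constants $z(g,h)$, and put $c=T(1)$.

Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$ on $[0.1,1]$. Put $\chi_0(t)=\chi(t)/t$, $d=\chi(c)$ and $u_g=\chi_0(c)T(w_g)$. Then $u_g$ commutes with $c$, and
\begin{equation}\label{eq:partial}
u_\iota=d,\qquad u_g^*u_g=u_gu_g^*=d^2,\qquad u_g\kappa_g(u_h)z(g,h)=d\,u_{gh}.
\end{equation}
Hence $\Gamma_g=\Ad(u_g)\circ\kappa_g$ is an action on $C=\{x\in F\mid dx=x=xd\}$. The fixed point algebra $C^\Gamma$ contains $f(c)$ for every continuous $f$ that vanishes on $[0,0.1]$.

Choose a unital copy of $M_2$ in $F^\kappa$ commuting with $c$ and the $u_g$, and let $e$ be a minimal projection of it. Put
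$$b_1=e(c-\tfrac12)_+,\qquad b_2=(1-e)(c-\tfrac12)_+.$$
These are orthogonal elements of $C^\Gamma$. Since $c$ is large, $n[1-c]\leq[b_1]=[b_2]$ in $\mathrm{Cu}(F)$ for all $n$.

\textit{Step 2. An invariant projection.}
Fix continuous functions $f_1,f_2,f_3:[0,1]\to[0,1]$ as follows:
\begin{itemize}
\item $f_1=0$ on $[0,0.2]$, and $f_1=1$ on $[0.3,1]$;
\item $f_2=1$ on $[0.2,0.3]$, and $f_2$ has compact support in $(0.1,0.4)$;
\item $f_3=1$ on $[0,0.3]$, and $f_3=0$ on $[0.4,1]$.
\end{itemize}
Let $f\geq0$ be a continuous function whose open support is $(0.1,0.4)$. By Proposition \ref{pro:transfer} and Remark \ref{rem:division}, $n[f(c)]\leq[b_1]$ in $\mathrm{Cu}(C^\Gamma)$ for all $n$.

Fix $m$, and write $k=k_m$, $q=q_m$ and $\nu=\nu_m$ as in Lemma \ref{lem:scaling}. There are $x_1,\dots,x_k\in\overline{b_1C^\Gamma}$ with $x_i^*x_j=\delta_{ij}f_2(c)$. With $x_0=f_2(c)^{1/2}$, this relation holds for $0\leq i,j\leq k$. Therefore $\pi(h\otimes e_{ij})=x_ih(c)x_j^*$ defines a homomorphism
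$$\pi:C_0((0.2,0.3))\otimes M_{k+1}\to C^\Gamma.$$
On the range of $\pi$, multiplication by $f_1(c)$ corresponds to multiplication by the function $D=f_1e_{00}+q$. Moreover, $f_1(c)^2-f_1(c)=\pi(D^2-D)$.

Define a path $\Pi:[0.2,0.3]\to M_2(M_{k+1}(\W^\sim))$ from $q\oplus0$ to $1\oplus0$ in two stages. First rotate $q\oplus0$ to $0\oplus q$ through scalar projections. Then follow
$$
\begin{pmatrix}\sin^2s&(\sin s\cos s)\,\nu^*\\(\sin s\cos s)\,\nu&(\cos^2s)\,q\end{pmatrix},\qquad0\leq s\leq\pi/2.
$$
For each $w\in\W$, both $\|[\Pi,w]\|$ and $\|(\Pi^2-\Pi)w\|$ tend to $0$ as $m\to\infty$. The function $\Pi-D\oplus0$ vanishes at both end points. Extending $\pi$ to matrices over $\W^\sim$, put
$$P_m=f_1(c)\oplus0+\pi(\Pi-D\oplus0)\in M_2(C^\Gamma\otimes\W^\sim).$$
Then $P_m^2-P_m=\pi(\Pi^2-\Pi)$ and $[P_m,1\otimes w]=\pi([\Pi,w])$. Hence $P=(P_m)_m$ is a projection in $M_2(\widetilde F)$ such that
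\begin{equation}\label{eq:invariant}
dP=P,\qquad u_g\kappa_g(P)u_g^*=P\qquad(g\in G).
\end{equation}

\textit{Step 3. The class of $P$.}
Put $p=1\oplus0$ and
$$R_m=f_3(c)+\sum_{i=1}^{k_m}x_ix_i^*.$$
This positive contraction is orthogonal to $b_2$. It acts as a unit on $1-f_1(c)$ and on the range of $\pi$, so $(P_m-p)R_m=P_m-p$. In $\mathrm{Cu}(F)$ we have
$$m[R_m]\leq m(k_m+1)[1-c]\leq[b_2].$$
Thus there are $t_{1,m},\dots,t_{m,m}\in\overline{b_2F}$ with $t_{i,m}^*t_{j,m}=\delta_{ij}(R_m-1/m)_+$.

Pass to $\widetilde F$, and apply Lemma \ref{lem:reindex}(ii) to an algebra that also contains $d$ and the $u_g$. We obtain a projection $P\in M_2(F)$ satisfying (\ref{eq:invariant}), a positive contraction $R\in F$, and elements $t_1,t_2,\dots\in F$ such that
$$(P-p)R=P-p,\qquad t_i^*t_j=\delta_{ij}R,\qquad Rt_i=0.$$
Both $p$ and $P$ act as a unit on each $t_i\oplus0$. Hence $n[R]\leq[p]$ and $n[R]\leq[P]$ for all $n$. Also $\pm(P-p)\leq R\oplus R$, and so $[P]\leq[p]+2[R]$ and $[p]\leq[P]+2[R]$. It follows that
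$$n[P]\leq(n+1)[p],\qquad n[p]\leq(n+1)[P]\qquad(n\in\mathbb{N}).$$
By Proposition \ref{pro:equivalence}, there is a column $s\in M_{2,1}(F)$ with $s^*s=1$ and $ss^*=P$.

Put $\tilde u_g=s^*u_g\kappa_g(s)$. By (\ref{eq:partial}) and (\ref{eq:invariant}), we have $u_g\kappa_g(P)=Pu_g$. So $\tilde u_g$ is unitary, $\tilde u_\iota=1$, and
$$\tilde u_g\kappa_g(\tilde u_h)z(g,h)=s^*u_g\kappa_g(u_h)z(g,h)\kappa_{gh}(s)=\tilde u_{gh}.$$
This is (\ref{eq:coboundary}).
\end{proof}

\section{Classification}\label{sec:main}

We now use an intertwining argument in the manner of Evans and Kishimoto \cite{EK} and Szab\'o \cite{Sz3}. Our cocycle identities hold only after multiplication by elements of $B$, so we give the details.

Let $\gamma$ and $\gamma'$ be actions on $B$. An \textit{arrow} from $\gamma$ to $\gamma'$ is a family of maps $\Phi_g(b)=ubu_g$ on $B$, where $u$ and $u_g$ are unitaries in $B^\sim$ and $u_\iota=u^*$. Arrows are composed separately for each $g$. Each $\Phi_g$ is a surjective linear isometry, and
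\begin{equation}\label{eq:module}
\Phi_g(ab)=\Phi_\iota(a)\Phi_g(b),\qquad\Phi_g(a)\Phi_g(b)^*=\Phi_\iota(ab^*).
\end{equation}
For a finite set $X\subset B\times G$, we call $\Phi$ \textit{$(X,\varepsilon)$-multiplicative} if, for all $(a,g),(b,h)\in X$,
\begin{gather}
\|\Phi_g(a)\gamma'_g(\Phi_h(b))-\Phi_{gh}(a\gamma_g(b))\|<\varepsilon,\label{eq:mult1}\\
\|\Phi_g(a)^*\Phi_g(a)-\gamma'_g(\Phi_\iota(\gamma_g^{-1}(a^*a)))\|<\varepsilon.\label{eq:mult2}
\end{gather}
For a unitary $v\in B^\sim$, put $(v\cdot\Phi)_g(b)=v\Phi_g(b)\gamma'_g(v)^*$. The left-hand sides of (\ref{eq:mult1}) and (\ref{eq:mult2}) are the same for $v\cdot\Phi$ as for $\Phi$.

\begin{lem}\label{lem:unique}
Assume that $G$ is amenable and $\gamma=\alpha\otimes\id$ is centrally free. For a finite set $X\subset B\times G$ and $\varepsilon>0$, there are a finite set $X'$ and $\delta>0$ such that the following holds. If $\Phi$ is an $(X',\delta)$-multiplicative arrow from $\gamma$ to $\gamma$, then there is a unitary $v\in B^\sim$ with $\|(v\cdot\Phi)_g(b)-b\|<\varepsilon$ for all $(b,g)\in X$.
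\end{lem}
\begin{proof}
Otherwise there is an asymptotically multiplicative sequence of counterexamples $\Phi^{(n)}$. Replacing each of them by a suitable $v\cdot\Phi^{(n)}$, we may assume that $\Phi_g^{(n)}(b)=bu_{g,n}$. By (\ref{eq:mult2}), the unitary $u_g=(u_{g,n})_n$ commutes with $B$. By (\ref{eq:mult1}), the $u_g$ form a $\gamma$-cocycle in $F$.

Theorem \ref{thm:H1} gives a unitary $v\in F$ with $vu_g\gamma_g(v)^*=1$ for all $g$. Lift it to a sequence of unitaries $v_n\in B^\sim$. Then $(v_n\cdot\Phi^{(n)})_g(b)\to b$ along $\omega$ for all $b$ and $g$. This is a contradiction.
\end{proof}

The following theorem is our main result.

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be actions of a countable amenable group $G$ on a separable C$^*$-algebra $A$. Assume that $\gamma=\alpha\otimes\id$ and $\gamma'=\beta\otimes\id$ on $A\otimes\W$ are centrally free. Then the following conditions are equivalent.\\
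(i) $\gamma_g$ is approximately unitarily equivalent to $\gamma'_g$ for every $g\in G$.\\
(ii) $\gamma$ and $\gamma'$ are cocycle conjugate via an approximately inner automorphism.
\end{thm}
\begin{proof}
It is clear that (ii) implies (i). Assume (i). If $v_g=(v_{g,n})_n$ is as in Theorem \ref{thm:H2}, then the arrows $b\mapsto bv_{g,n}$ from $\gamma'$ to $\gamma$ are asymptotically multiplicative along $\omega$. By symmetry, there are $(X,\varepsilon)$-multiplicative arrows in both directions for all $X$ and $\varepsilon$.

We construct increasing finite sets $X_n\subset B\times G$ with dense union, and arrows $\Phi^{(n)}$. They go from $\gamma$ to $\gamma'$ for odd $n$, and from $\gamma'$ to $\gamma$ for even $n$. Let $(X_n',\delta_n)$ be given by Lemma \ref{lem:unique} for $(X_n,2^{-n})$ and the domain action of $\Phi^{(n)}$. We may assume that $X_n\subset X_n'$ and $\delta_n\leq2^{-n}$. We require that:
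\begin{enumerate}
\item $\Phi^{(n)}$ is $(X_n',\delta_n/2)$-multiplicative;
\item $(\Phi_g^{(n)}(b),g)\in X_{n+1}$ for $(b,g)\in X_n$;
\item $\|\Phi_g^{(n+1)}(\Phi_g^{(n)}(b))-b\|<2^{-n}$ for $(b,g)\in X_n$.
\end{enumerate}
Given $\Phi^{(n)}$, choose $X_{n+1}$ satisfying (2). Choose an arrow $\Psi$ in the opposite direction that is $(X_{n+1}',\delta_{n+1}/2)$-multiplicative, and also $\delta_n/2$-multiplicative on the image of $X_n'$ under $\Phi^{(n)}$. Then $\Psi\circ\Phi^{(n)}$ is $(X_n',\delta_n)$-multiplicative. Lemma \ref{lem:unique} gives $v$ such that $\Phi^{(n+1)}=v\cdot\Psi$ satisfies (3).

By (2) and (3), we have $\|\Phi_g^{(n+2)}(b)-\Phi_g^{(n)}(b)\|<2^{1-n}$ for $(b,g)\in X_n$. Hence the odd and the even subsequences converge pointwise to mutually inverse isometries. Let $\Phi_g$ be the limit of the odd subsequence. Then $\theta=\Phi_\iota$ is an approximately inner automorphism.

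By (\ref{eq:module}) and surjectivity, there is a unitary $w_g\in M(B)$ with $\Phi_g(b)=\theta(b)w_g$. In the limit, the left-hand side of (\ref{eq:mult1}) vanishes. Taking $h=\iota$ gives $\Ad(w_g)\circ\gamma'_g\circ\theta=\theta\circ\gamma_g$. Taking general $h$ then gives $w_g\gamma'_g(w_h)=w_{gh}$.
\end{proof}

Recall from \cite{I} and \cite{N1} that an action $\gamma$ of a finite group on $B$ has the \textit{Rohlin property} if there are projections $p_g\in F(B)$ with sum $1$ such that $\gamma_g(p_h)=p_{gh}$.

\begin{thm}\label{thm:rohlin}
Let $\alpha$ be an action of a finite group $G$ on a separable C$^*$-algebra $A$. Then $\gamma=\alpha\otimes\id$ on $A\otimes\W$ has the Rohlin property if and only if it is centrally free. In particular, $\gamma$ has the Rohlin property if $\alpha$ is centrally free.
\end{thm}
\begin{proof}
If the $p_h$ are Rohlin projections and $g\neq\iota$, then $\sum_hp_h(p_h-\gamma_g(p_h))=1$. So $\gamma$ is centrally free.

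Conversely, we argue as in \cite[Theorem 6.4]{N3}. Embed $B(\ell^2(G))$ unitally in $F^\gamma$. The left regular representation $\lambda$ is then a $\gamma$-cocycle. By Theorem \ref{thm:H1}, $\lambda_g=v\gamma_g(v^*)$ for some unitary $v\in F$. The projections $p_g=v^*e_{gg}v$ have sum $1$ and satisfy $\gamma_g(p_h)=p_{gh}$.
\end{proof}

\begin{cor}\label{cor:two}
Let $\alpha$ and $\beta$ be actions of a countable amenable group on separable C$^*$-algebras $A_1$ and $A_2$, such that $\alpha\otimes\id_{\W}$ and $\beta\otimes\id_{\W}$ are centrally free. These two actions are cocycle conjugate if and only if there is an isomorphism $\theta:A_1\otimes\W\to A_2\otimes\W$ such that $\theta\circ(\alpha_g\otimes\id)\circ\theta^{-1}$ is approximately unitarily equivalent to $\beta_g\otimes\id$ for every $g$.
\end{cor}
\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{thm:main} to the two actions on $A_2\otimes\W$, and use $\W\otimes\W\cong\W$.
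\end{proof}

\begin{cor}\label{cor:absorption}
Let $\alpha$ be an action of a countable amenable group $G$ on a separable C$^*$-algebra $A$. The following conditions are equivalent.\\
(i) $\alpha\otimes\id_{\W}$ is centrally free.\\
(ii) $\alpha\otimes\id_{\W}$ is cocycle conjugate to $\alpha\otimes\delta\otimes\id_{\W}$ for every action $\delta$ of $G$ on a simple separable nuclear C$^*$-algebra with a unique tracial state and no unbounded traces.\\
(iii) $\alpha\otimes\id_{\W}$ is cocycle conjugate to $\alpha\otimes\sigma\otimes\id_{\W}$.
\end{cor}
\begin{proof}
Assume (i). We may regard $\delta'=\delta\otimes\id_{\W}$ as an action on $\W$, so each $\delta'_g$ is approximately inner. Both $\alpha\otimes\delta'\otimes\id_{\W}$ and $\alpha\otimes\id_{\W}\otimes\id_{\W}$ have $\alpha\otimes\id_{\W}$ as a tensor factor, so they are centrally free. Theorem \ref{thm:main} and $\W\otimes\W\cong\W$ give (ii). Clearly (ii) implies (iii).

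Finally, $(U,\sigma)$ embeds unitally and equivariantly in $F(U)$. Since $U$ is simple and $\sigma_g\neq\id$ for $g\neq\iota$, the action $\sigma$ is centrally free. Hence (iii) implies (i).
\end{proof}

\begin{rem}\label{rem:final}
(1) Let $A$ be simple, separable and nuclear with a unique tracial state and no unbounded traces, and let $\alpha$ be strongly outer. Then $F$ has strict comparison for its trace. It also maps onto the central sequence algebra of the AFD II$_1$ factor, on which each $\gamma_g$ with $g\neq\iota$ acts non-trivially (see \cite{MS}, \cite{N2}, \cite{N3}). So some $|\gamma_g(x)-x|^2$ has non-zero trace, and is therefore full. Thus $\gamma$ is centrally free. Since $A\otimes\W\cong\W$, we recover the Rohlin theorem of \cite{N3} and the uniqueness theorem of \cite{N4}.\\
(2) Let $C$ be any simple unital separable C$^*$-algebra, and let $\alpha_0$ be an action on $C$ with $\alpha_{0,g}\neq\id$ for $g\neq\iota$. The product action $\bigotimes_{\mathbb{N}}\alpha_0$ on the minimal tensor power is centrally free, by the argument used for $\sigma$. For example, $C$ may be the reduced C$^*$-algebra of a free group, or a non-exact algebra. For amenable $G$, all choices of $\alpha_0$ by approximately inner automorphisms give a single cocycle conjugacy class after tensoring with $\W$.\\
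(3) No freeness assumption is needed after tensoring with $\sigma$. For amenable $G$, any two pointwise approximately unitarily equivalent actions on a separable C$^*$-algebra become cocycle conjugate after tensoring with the single action $\sigma\otimes\id$ on $U\otimes\W\cong\W$.\\
(4) For finite groups, Theorem \ref{thm:rohlin}, Lemma \ref{lem:invertible} and the classification of Rohlin actions in \cite{N1} show that cocycle conjugacy in Theorem \ref{thm:main} can be replaced by conjugacy.\\
(5) Like Ocneanu's theorem, Theorem \ref{thm:main} reduces the classification to a question about single automorphisms. We have not computed approximate unitary equivalence on $A\otimes\W$ for non-nuclear $A$, and we have not determined which invariants are realized by actions.\\
(6) The definition of central freeness resembles the condition of Kirchberg and R{\o}rdam \cite{KR} that commutators generate $F(A)$ as an ideal. That condition was recently shown to characterize $\mathcal{Z}$-stability for unital separable $A$ in \cite{OA2}. We have not used this result.
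\end{rem}

\end{document}
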